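\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\EC}{\mathcal{E}_c}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bN}{\bar{\mathbb{N}}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ep}{\varepsilon}

\title{An ultrametric approach to the topology of the Kasparov groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dadarlat's theorem that, for arbitrary separable C*-algebras $A$ and $B$, stable approximate unitary equivalence of Cuntz pairs defines a separable complete pseudometric on $KK(A,B)$ which induces Pimsner's topology. We start from the description of $KK(A,B)$ by homotopy classes of Cuntz pairs and do not use the stable uniqueness theorem. The distance between Cuntz pairs is shown to be continuous and equivalent to an ultrametric, so it vanishes along every homotopy. We also shorten the comparison with the Brown--Salinas topology.

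\medskip\noindent\emph{Key words:} KK-theory, Cuntz pairs, approximate unitary equivalence
\end{abstract}

\section{Introduction}

A Cuntz pair consists of two $*$-homomorphisms $\varphi,\psi:A\to\LL(H_B)$ whose difference takes compact values. A sequence of such pairs can become trivial in two senses. Its KK-classes may be the values of a single class over the convergent sequence $\bN=\NN\cup\{\infty\}$, with value zero at infinity. Or, once the same representation is added to both entries, unitaries of the form $1+\emph{compact}$ may carry the first entry closer and closer to the second. The first notion is well suited to the Kasparov product, and the second is the one needed for classifying $*$-homomorphisms.

A topology on extension groups appears in the work of Brown, Douglas and Fillmore \cite{BDF}. It was developed by Brown \cite{Br} and Salinas \cite{Sa}, and related to Cuntz's picture and to the Kasparov product by Schochet \cite{Sc}. Pimsner \cite{Pi} introduced a topology on $KK(A,B)$ whose convergent sequences are given by classes over $\bN$. Dadarlat \cite[Thms.~3.3 and 3.5]{Da} then proved that the two notions above agree for all separable C*-algebras, and that the resulting topology is also that of Brown and Salinas \cite[Cor.~6.3]{Da}.

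Dadarlat's proof has three substantial ingredients. The first is the stable uniqueness theorem of Dadarlat and Eilers \cite{DE} (see also Lin \cite{Li}). The second is Thomsen's theorem that every KK-class is represented by a pair with a prescribed absorbing entry \cite{Th}. The third is that absorbing representations remain absorbing when $B$ is tensored with a unital nuclear algebra. The first ingredient has since been revisited. Gabe and Szab\'o \cite{GS} gave a proof within Cuntz's picture, passing from homotopy to stable operator homotopy and from there to asymptotic unitary equivalence. Szab\'o \cite{Sz} removed the added summand for absorbing pairs; he also mentions a recent treatment of stable uniqueness by Cuntz, which we have not seen. Willett and Yu \cite{WY} described the topology by controlled KK-groups, using Dadarlat's theorem to identify it.

In this paper we prove Dadarlat's theorem (Thms.~\ref{main} and \ref{top}) without any of the three ingredients. The argument rests on the following observations.

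(i) If errors are measured by a maximum, the error of a direct sum is the larger of the two errors. This makes the distance between Cuntz pairs an ultrametric (Lemma~\ref{rules}).

(ii) A fixed unitary in $1+\KC(H_B)$ turns the strict continuity of a family of Cuntz pairs into norm continuity of the error. Hence the distance is continuous in families (Lemma~\ref{cont}).

(iii) A continuous path in an ultrametric space has diameter zero. Hence the distance depends only on KK-classes (Prop.~\ref{descends}).

Observation (ii) is used twice: over $[0,1]$ it replaces the stable uniqueness theorem, and over $\bN$ it replaces the other two ingredients. The only analytic tool is a quasicentral approximate unit. Absorbing representations serve only to put the result in Dadarlat's form. In Section~\ref{ext} we recover the comparison with the Brown--Salinas topology.

Several of the devices are old. Rotations built from quasicentral approximate units are standard, and such units go back to Arveson \cite{Ar} and are central in \cite{GS,Sz}. Observation (iii) is a form of the trick of subdividing a homotopy and adding up the intermediate homomorphisms, as in Lin and Phillips \cite{LP}. That $KK(A,B)/\bar 0$ is totally disconnected was proved by Jaime \cite{Ja} as a consequence of \cite{WY}. What we add is that the ultrametric inequality can be seen directly on cycles, before homotopy invariance is known, and that together with (ii) it proves the theorem.

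\section{Ultrametric structure}\label{metric}

In this section we construct Dadarlat's pseudometric together with an equivalent ultrametric, and we show that both depend only on KK-classes.

Throughout, $A$, $B$ and $C$ are separable C*-algebras and $H_B$ is the standard Hilbert $B$-module. A \emph{representation} is a $*$-homomorphism $A\to\LL(H_B)$, possibly degenerate. Finite and countable sums of copies of $H_B$ are identified with $H_B$, and $\KC$ stands for the compact operators on the module at hand. If $x=(\varphi,\psi)$ is a Cuntz pair we write $\bar x=(\psi,\varphi)$.

Give the set $\EC(A,B)$ of Cuntz pairs the weakest topology for which
\begin{equation}\label{topology}
\varphi(a)k,\qquad \psi(a)k,\qquad \varphi(a)-\psi(a)\qquad\qquad(a\in A,\ k\in\KC)
\end{equation}
are norm continuous functions of $(\varphi,\psi)$. Taking adjoints, so are $k\varphi(a)$ and $k\psi(a)$. It suffices to take $a$ and $k$ in countable dense sets, so $\EC(A,B)$ embeds in a countable power of $\KC$ and is separable and metrizable. For $X$ compact and metrizable, the multipliers of $C(X,\KC)$ are the bounded strictly continuous functions $X\to\LL(H_B)$. Thus a Cuntz pair for $(A,C(X)\otimes B)$ is exactly a continuous map $X\to\EC(A,B)$.

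We use Cuntz's description of KK-theory \cite{Cu}, \cite[Ch.~4]{JT}: $KK(A,B)$ is the set of path components of $\EC(A,B)$, with $[x]+[y]=[x\oplus y]$, $-[x]=[\bar x]$ and $[\theta,\theta]=0$. Conjugating both entries by the same unitary does not change the class.

Fix a dense sequence $(a_i)_{i\ge1}$ in the unit ball of $A$. For a bounded linear map $T:A\to\LL(H_B)$ put
\[
|T|_1=\sum_{i}2^{-i}\|T(a_i)\|,\qquad |T|_\infty=\sup_i\,2^{-i}\|T(a_i)\|.
\]
Below, $p$ is either $1$ or $\infty$. A bounded sequence of such maps satisfies $|T_n|_p\to0$ if and only if $\|T_n(a)\|\to0$ for all $a\in A$.

\begin{definition}\label{def}
For $x=(\varphi,\psi)$ and $y$ in $\EC(A,B)$ let
\[
\delta_p(x)=\inf_{\theta,u}\,\bigl|u(\varphi\oplus\theta)u^*-\psi\oplus\theta\bigr|_p,
\qquad d_p(x,y)=\delta_p(x\oplus\bar y),
\]
where $\theta$ runs over all representations and $u$ over the unitaries in $1+\KC(H_B\oplus H_B)$. We call the quantity under the infimum the \emph{error} of $(\theta,u)$ for $x$, and we write $d=d_1$.
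\end{definition}

Clearly $\delta_p(\bar x)=\delta_p(x)$, and $\delta_p$ is unchanged when both entries are conjugated by the same unitary. In particular the summands of a direct sum of pairs may be permuted. For any sequence of pairs $x_n=(\varphi_n,\psi_n)$ we have
\begin{equation}\label{equiv}
\delta_1(x_n)\to0\quad\Longleftrightarrow\quad\delta_\infty(x_n)\to0,
\end{equation}
since each side says that $u_n(\varphi_n\oplus\theta_n)u_n^*-\psi_n\oplus\theta_n\to0$ pointwise in norm for some $(\theta_n,u_n)$.

A representation $\gamma$ is \emph{absorbing} if for every representation $\theta$ there are unitaries $w_n\in\LL(H_B,H_B\oplus H_B)$ such that, for all $a\in A$, the operators $w_n^*(\theta\oplus\gamma)(a)w_n-\gamma(a)$ are compact and tend to zero in norm. Absorbing representations exist \cite[Thm.~2.7]{Th}. The pseudometric of \cite{Da} is defined like $d$, but with $\theta$ fixed and absorbing. The next lemma shows that it is equal to $d$.

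\begin{lemma}\label{absorb}
If $\gamma$ is absorbing, the infimum defining $\delta_p(x)$ is unchanged when one requires $\theta=\gamma$.
\end{lemma}

\begin{proof}
Given $(\theta,u)$, take $w_n$ as above and put
\[
\gamma_n=w_n^*(\theta\oplus\gamma)w_n,\qquad v_n=(1\oplus w_n)^*(u\oplus1)(1\oplus w_n)\in1+\KC .
\]
Then $(\gamma_n,v_n)$ has the same error as $(\theta,u)$. Replacing $\gamma_n$ by $\gamma$ changes this error by at most $2|\gamma_n-\gamma|_p$, which tends to zero.
\end{proof}

\begin{lemma}\label{rules}
Let $x,y\in\EC(A,B)$.

(a) $\delta_1(x\oplus y)\le\delta_1(x)+\delta_1(y)$ and $\delta_\infty(x\oplus y)\le\max\{\delta_\infty(x),\delta_\infty(y)\}$.

(b) $\delta_p(x)\le\delta_p(x\oplus y)+\delta_p(y)$.

(c) $\delta_p(x\oplus\bar x)=0$.

\noindent
Consequently $d_1$ and $d_\infty$ are pseudometrics on $\EC(A,B)$, invariant under adding a fixed pair, and
\begin{equation}\label{ultra}
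d_\infty(x,z)\le\max\{d_\infty(x,y),d_\infty(y,z)\}\qquad\text{for all }x,y,z.
\end{equation}
\end{lemma}

\begin{proof}
Write $x=(\varphi,\psi)$ and $y=(\varphi',\psi')$.

(a) Take the direct sum of the auxiliary representations and of the unitaries, and use $\|S\oplus T\|=\max\{\|S\|,\|T\|\}$.

(b) Let $(\theta,u)$ have error $r$ for $x\oplus y$, and let $(\theta',v)$ have error $r'$ for $y$. Consider
\[
\varphi\oplus\psi'\oplus\theta\oplus\theta',\qquad
\varphi\oplus\varphi'\oplus\theta\oplus\theta',\qquad
\psi\oplus\psi'\oplus\theta\oplus\theta'.
\]
Conjugation by $v^*$ on the second and fourth summands takes the first map to within $r'$ of the second. Conjugation by $u$ on the first three summands takes the second to within $r$ of the third. So $\delta_p(x)\le r+r'$, with $\psi'\oplus\theta\oplus\theta'$ as the auxiliary representation.

(c) Let $(e_n)$ be an approximate unit of positive contractions in $\KC$ which asymptotically commutes with $\varphi(A)$ and $\psi(A)$ \cite[Thm.~1]{Ar}. Then $s_n=e_n^{1/2}$ and $c_n=(1-e_n)^{1/2}$ also asymptotically commute with $\varphi(A)$ and $\psi(A)$, and $\|c_nk\|\to0$ for every $k\in\KC$. The operator
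$u_n=\left(\begin{smallmatrix}c_n&s_n\\-s_n&c_n\end{smallmatrix}\right)$
is a unitary in $1+\KC$. Suppressing the argument $a\in A$, we have
\[
u_n(\varphi\oplus\psi)-(\psi\oplus\varphi)u_n=
\begin{pmatrix}
c_n(\varphi-\psi)+[c_n,\psi]&[s_n,\psi]\\
-[s_n,\varphi]&c_n(\psi-\varphi)+[c_n,\varphi]
\end{pmatrix}.
\]
Every entry tends to zero in norm, because $\varphi(a)-\psi(a)$ is compact. This proves (c).

By (a), (b) and (c), adding $y\oplus\bar y$ to a pair does not change $\delta_p$. This gives the invariance of $d_p$, and also
\[
d_p(x,z)=\delta_p\bigl((x\oplus\bar y)\oplus(y\oplus\bar z)\bigr).
\]
Now (a) yields the triangle inequality and \eqref{ultra}. Symmetry follows from $\delta_p(\bar x)=\delta_p(x)$, and $d_p(x,x)=0$ is (c).
\end{proof}

\begin{lemma}\label{cont}
If $x_n\to x$ in $\EC(A,B)$, then $d_p(x_n,x)\to0$.
\end{lemma}

\begin{proof}
Fix a representation $\theta$ and a unitary $u=1+k$ with $k$ compact. For $a\in A$, the operator
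\[
u(\varphi\oplus\theta)(a)-(\psi\oplus\theta)(a)u
=\bigl((\varphi(a)-\psi(a))\oplus0\bigr)+k(\varphi\oplus\theta)(a)-(\psi\oplus\theta)(a)k
\]
has norm at most $2\|a\|$, and by \eqref{topology} it is a norm continuous function of $(\varphi,\psi)$. So the error of $(\theta,u)$ is a continuous function on $\EC(A,B)$. As an infimum of continuous functions, $\delta_p$ is upper semicontinuous. Since $x_n\oplus\bar x\to x\oplus\bar x$, Lemma~\ref{rules}(c) gives
\[
\limsup_n d_p(x_n,x)\le\delta_p(x\oplus\bar x)=0.\qedhere
\]
\end{proof}

\begin{proposition}\label{descends}
If $[x]=[y]$ in $KK(A,B)$, then $d_p(x,y)=0$. Hence $d$ and $d_\infty$ induce uniformly equivalent invariant pseudometrics on $KK(A,B)$, with $d_p([x],0)=\delta_p(x)$.
\end{proposition}

\begin{proof}
Let $(x_t)_{t\in[0,1]}$ be a path from $x$ to $y$ and let $\ep>0$. By \eqref{ultra}, the condition $d_\infty(x_s,x_t)<\ep$ defines an equivalence relation on $[0,1]$. Its classes are open by Lemma~\ref{cont}, so there is only one. Thus $d_\infty(x,y)=0$, and $d_1(x,y)=0$ by \eqref{equiv}. The remaining assertions follow from Lemma~\ref{rules} and \eqref{equiv}.
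\end{proof}

\begin{lemma}\label{reps}
If $\xi_n\to0$ in $(KK(A,B),d)$, then there are Cuntz pairs $(\alpha_n,\beta_n)$ with $[\alpha_n,\beta_n]=\xi_n$ and $\|\alpha_n(a)-\beta_n(a)\|\to0$ for all $a\in A$.
\end{lemma}

\begin{proof}
Write $\xi_n=[\varphi_n,\psi_n]$, choose $(\theta_n,u_n)$ with errors tending to zero, and put $\alpha_n=u_n(\varphi_n\oplus\theta_n)u_n^*$ and $\beta_n=\psi_n\oplus\theta_n$. It remains to recall why $[u\varphi u^*,\psi]=[\varphi,\psi]$ for a unitary $u\in1+\KC$. If $r_t$ is the scalar $2\times2$ rotation through the angle $t\in[0,\pi/2]$, the unitaries $w_t=(u\oplus1)r_t(u^*\oplus1)r_t^*$ join $1$ to $u\oplus u^*$ within $1+\KC$. So $(w_t(\varphi\oplus0)w_t^*,\psi\oplus0)$ is the required homotopy.
\end{proof}

\begin{proposition}\label{polish}
The pseudometric space $(KK(A,B),d)$ is separable and complete. In particular it is second countable, and its quotient by the closure of zero is a Polish group.
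\end{proposition}

\begin{proof}
By Lemma~\ref{cont}, $KK(A,B)$ is a continuous image of the separable space $\EC(A,B)$.

Let $(\xi_n)$ be a Cauchy sequence, and use Lemma~\ref{reps} to write $\xi_{n+1}-\xi_n=[\alpha_n,\beta_n]$. The operators $\alpha_n(a)-\beta_n(a)$ are compact and tend to zero in norm, so each $z_m=\bigoplus_{n\ge m}(\alpha_n,\beta_n)$ is a Cuntz pair. Since $[z_m]=\xi_{m+1}-\xi_m+[z_{m+1}]$, the class $\xi=\xi_m+[z_m]$ does not depend on $m$. Finally,
\[
d_\infty(\xi,\xi_m)=\delta_\infty(z_m)\le\sup_{n\ge m}|\alpha_n-\beta_n|_\infty\longrightarrow0.\qedhere
\]
\end{proof}

\section{Approximate unitary equivalence and convergence in $KK(A,B)$}\label{conv}

In this section we prove Dadarlat's theorem. For $y\in KK(A,C(\bN)\otimes B)$ and $n\in\bN$, let $y(n)\in KK(A,B)$ be the image of $y$ under evaluation at $n$.

\begin{theorem}[{\cite[Thm.~3.3]{Da}}]\label{main}
For separable C*-algebras $A$, $B$ and any sequence $(\varphi_n,\psi_n)$ in $\EC(A,B)$, the following three conditions are equivalent.

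(i) Some $y\in KK(A,C(\bN)\otimes B)$ satisfies $y(\infty)=0$ and $y(n)=[\varphi_n,\psi_n]$ for every $n\in\NN$.

(ii) For every absorbing representation $\gamma$ there are unitaries $u_n\in1+\KC(H_B\oplus H_B)$ with
\[
\lim_{n\to\infty}\bigl\|u_n(\varphi_n(a)\oplus\gamma(a))u_n^*-\psi_n(a)\oplus\gamma(a)\bigr\|=0\qquad(a\in A).
\]

(iii) $d([\varphi_n,\psi_n],0)\to0$.
\end{theorem}

\begin{proof}
(ii) $\Leftrightarrow$ (iii) Condition (iii) says that $\delta_1(\varphi_n,\psi_n)\to0$. By Lemma~\ref{absorb}, this is equivalent to the condition in (ii) for any one absorbing $\gamma$, and such a $\gamma$ exists.

(i) $\Rightarrow$ (iii) Represent $y$ by a continuous map $n\mapsto z_n$ from $\bN$ to $\EC(A,B)$. By Proposition~\ref{descends} and Lemma~\ref{cont},
\[
d([\varphi_n,\psi_n],0)=d(z_n,z_\infty)\longrightarrow0.
\]

(iii) $\Rightarrow$ (i) Choose representatives $(\alpha_n,\beta_n)$ of $[\varphi_n,\psi_n]$ as in Lemma~\ref{reps}. Let $z_n$ be the pair on $H_B\oplus H_B\oplus\cdots$ which is $(\alpha_n,\beta_n)$ on the $n$th summand and $(0,0)$ on the others, and let $z_\infty=(0,0)$. The projection $q_n$ onto the $n$th summand satisfies $\|q_nk\|\to0$ for every compact $k$. Together with $\|\alpha_n(a)-\beta_n(a)\|\to0$, this shows that $z_n\to z_\infty$ in the topology \eqref{topology}. So $(z_n)_{n\in\bN}$ is a Cuntz pair for $(A,C(\bN)\otimes B)$, and we take $y$ to be its class.
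\end{proof}

As in \cite[Section~3]{Da}, Pimsner's topology is determined by two properties. It is first countable, and $\xi_n\to\xi_\infty$ precisely when
\begin{equation}\label{pimsner}
\text{there is }y\in KK(A,C(\bN)\otimes B)\text{ with }y(n)=\xi_n\text{ for all }n\in\bN.
\end{equation}

\begin{theorem}[{\cite[Thm.~3.5]{Da}}]\label{top}
For separable C*-algebras $A$ and $B$, the pseudometric $d$ on $KK(A,B)$ is separable and complete, and $d(\xi_n,\xi_\infty)\to0$ if and only if \eqref{pimsner} holds. Thus $d$ induces Pimsner's topology. In this topology the Kasparov product $KK(A,B)\times KK(B,C)\to KK(A,C)$ is jointly continuous.
\end{theorem}

\begin{proof}
Separability and completeness are Proposition~\ref{polish}. Since $d$ is invariant and we may subtract a constant family from $y$, the criterion for convergence reduces to the case $\xi_\infty=0$, which is Theorem~\ref{main}.

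The last assertion follows by Pimsner's argument (see \cite[Lemma~3.1]{Da}). Take two convergent sequences, given by $y\in KK(A,C(\bN)\otimes B)$ and $z\in KK(B,C(\bN)\otimes C)$. By naturality of the Kasparov product, the class
\[
y\cdot(1_{C(\bN)}\otimes z)\in KK(A,C(\bN\times\bN)\otimes C)
\]
has the value $y(m)\cdot z(n)$ at $(m,n)$. Restricting it to the diagonal shows that $y(n)\cdot z(n)\to y(\infty)\cdot z(\infty)$.
\end{proof}

\section{Convergence in KK versus convergence in Ext}\label{ext}

In this section we deduce the comparison with the Brown--Salinas topology. The proof in \cite{Da} first shows that invertible extensions over $C(X)\otimes B$ have norm continuous representatives. Lemma~\ref{reps} allows us to skip this step.

Let $Q=\LL(H_B)/\KC$, and denote passage to $Q$ by a dot. The elements of $\Ext(SA,B)^{-1}$ are the classes of the $*$-homomorphisms $\sigma:SA\to Q$ which are \emph{liftable}, that is, which have a completely positive contractive lift. Fix an absorbing representation $\gamma$ of $SA$. The Brown--Salinas topology is pseudometrizable, and $[\sigma_n]\to[\sigma_\infty]$ means that there are unitaries $w_n\in\LL(H_B\oplus H_B)$ with
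\begin{equation}\label{bs}
\|\dot w_n(\sigma_n\oplus\dot\gamma)(a)\dot w_n^*-(\sigma_\infty\oplus\dot\gamma)(a)\|\to0\qquad(a\in SA).
\end{equation}
We need three classical facts.

(1) There is an isomorphism $\chi:KK(A,B)\to\Ext(SA,B)^{-1}$, natural in $B$ \cite{Ka2}.

(2) Every liftable $\sigma$ is of the form $\dot\phi$, where $\phi$ is the upper left corner of a representation on $H_B\oplus H_B$ with compact off-diagonal corners \cite[Thm.~3]{Ka1}.

(3) A point-norm limit of liftable maps from a separable C*-algebra to a quotient C*-algebra is liftable \cite[Thm.~6]{Ar}.

\begin{theorem}[{\cite[Cor.~6.3]{Da}}]
For separable C*-algebras $A$ and $B$, the map $\chi$ is a homeomorphism from $(KK(A,B),d)$ onto $\Ext(SA,B)^{-1}$ with the Brown--Salinas topology.
\end{theorem}

\begin{proof}
Suppose that $\xi_n\to\xi_\infty$. The pairs given by Lemma~\ref{reps} for $\xi_n-\xi_\infty$ together form a Cuntz pair for $(A,c_0(\NN)\otimes B)$. Applying (1) and (2) to its class, we obtain representations $\pi_n$ of $SA$ on $H_B\oplus H_B$, with diagonal parts $\rho_n=\phi_n\oplus\phi_n'$, such that
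\[
[\dot\phi_n]=\chi(\xi_n-\xi_\infty),\qquad\|\pi_n(a)-\rho_n(a)\|\to0\quad(a\in SA).
\]
For sequences of maps, write $T_n\approx T_n'$ if $w_nT_nw_n^*-T_n'\to0$ pointwise in norm for some unitaries $w_n$. We use the usual infinite repeat argument. A permutation of summands identifies $\phi_n\oplus\rho_n^\infty$ with $\rho_n^\infty$, and $\|\pi_n^\infty(a)-\rho_n^\infty(a)\|=\|\pi_n(a)-\rho_n(a)\|$. Hence $\phi_n\oplus\pi_n^\infty\approx\pi_n^\infty$. Since $\gamma$ is absorbing,
\[
\phi_n\oplus\gamma\;\approx\;\phi_n\oplus\pi_n^\infty\oplus\gamma\;\approx\;\pi_n^\infty\oplus\gamma\;\approx\;\gamma.
\]
So if $\sigma_\infty$ represents $\chi(\xi_\infty)$, the representatives $\sigma_n=\sigma_\infty\oplus\dot\phi_n$ of $\chi(\xi_n)$ satisfy \eqref{bs}.

For the converse we follow \cite[Thm.~6.2]{Da}. If $\chi(\xi_n)\to\chi(\xi_\infty)$, then by \eqref{bs} these classes have liftable representatives $\sigma_n$ with $\sigma_n\to\sigma_\infty$ pointwise in norm. They define a $*$-homomorphism $\eta$ from $SA$ to $C(\bN,Q)$, a subalgebra of the corona algebra of $C(\bN,\KC)$. It is the point-norm limit of the liftable maps $(\sigma_1,\dots,\sigma_m,\sigma_\infty,\sigma_\infty,\dots)$, so it is liftable by (3). Then $y=\chi^{-1}[\eta]$ satisfies \eqref{pimsner}, and $\xi_n\to\xi_\infty$ by Theorem~\ref{top}.
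\end{proof}

\section{An open question}

Proposition~\ref{descends} and Lemma~\ref{absorb} give the approximate form of the stable uniqueness theorem, which is all that Theorem~\ref{main} needs. They do not give the continuous path of unitaries obtained in \cite{DE,GS}, because the unitaries found for different values of $\ep$ are unrelated. Can the argument of Section~\ref{metric} be refined to produce such a path?

\begin{thebibliography}{99}

\bibitem{Ar} W. Arveson, Notes on extensions of C*-algebras, Duke Math. J. 44 (1977) 329--355.

\bibitem{Br} L. G. Brown, The universal coefficient theorem for Ext and quasidiagonality, in: Operator Algebras and Group Representations, Vol.~I, Pitman, 1984, pp.~60--64.

\bibitem{BDF} L. G. Brown, R. G. Douglas, P. A. Fillmore, Extensions of C*-algebras and K-homology, Ann. of Math. 105 (1977) 265--324.

\bibitem{Cu} J. Cuntz, Generalized homomorphisms between C*-algebras and KK-theory, in: Dynamics and Processes, Lecture Notes in Math. 1031, Springer, 1983, pp.~31--45.

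\bibitem{Da} M. Dadarlat, On the topology of the Kasparov groups and its applications, J. Funct. Anal. 228 (2005) 394--418; arXiv:math/0410400.

\bibitem{DE} M. Dadarlat, S. Eilers, Asymptotic unitary equivalence in KK-theory, K-Theory 23 (2001) 305--322.

\bibitem{GS} J. Gabe, G. Szab\'o, The stable uniqueness theorem for equivariant Kasparov theory, arXiv:2202.09809.

\bibitem{Ja} A. Jaime, Topology of KK-theory via inverse limits of discrete abelian groups, arXiv:2505.04117.

\bibitem{JT} K. K. Jensen, K. Thomsen, Elements of KK-Theory, Birkh\"auser, 1991.

\bibitem{Ka1} G. G. Kasparov, Hilbert C*-modules: theorems of Stinespring and Voiculescu, J. Operator Theory 4 (1980) 133--150.

\bibitem{Ka2} G. G. Kasparov, The operator K-functor and extensions of C*-algebras, Math. USSR-Izv. 16 (1981) 513--572.

\bibitem{Li} H. Lin, Stable approximate unitary equivalence of homomorphisms, J. Operator Theory 47 (2002) 343--378.

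\bibitem{LP} H. Lin, N. C. Phillips, Classification of direct limits of even Cuntz-circle algebras, Mem. Amer. Math. Soc. 118 (1995), no.~565.

\bibitem{Pi} M. Pimsner, unpublished manuscript on a topology for the Kasparov groups, as reported in \cite{Da}.

\bibitem{Sa} N. Salinas, Relative quasidiagonality and KK-theory, Houston J. Math. 18 (1992) 97--116.

\bibitem{Sc} C. Schochet, The fine structure of the Kasparov groups I: continuity of the KK-pairing, J. Funct. Anal. 186 (2001) 25--61.

\bibitem{Sz} G. Szab\'o, The uniqueness theorem for Kasparov theory, arXiv:2601.23029.

\bibitem{Th} K. Thomsen, On absorbing extensions, Proc. Amer. Math. Soc. 129 (2001) 1409--1417.

\bibitem{WY} R. Willett, G. Yu, Controlled KK-theory and a Milnor exact sequence, Doc. Math. 31 (2026) 503--581.

\end{thebibliography}

\end{document}
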